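\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Cantor}{2^{\bbN}}
\newcommand{\NN}{\bbN^{\bbN}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\rest}{{\restriction}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\ltT}{<_{\mathrm T}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Coll}{Coll}

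\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Compacta in analytic spaces]{A classification of the cofinal structures of compacta in analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compact sets, Tukey equivalence, analytic sets, inaccessible cardinals, sharps, compact-open topology}
\subjclass[2020]{Primary: 03E15, 03E04, 03E60; Secondary: 03E45, 54B20, 54C35}

\begin{document}

\begin{abstract}
We determine exactly when the classification of the cofinal structures of families of compact sets extends from Polish and coanalytic spaces to analytic spaces, and beyond. The analytic spaces fall into five explicit cofinal types if, and only if, $\omega_1$ is inaccessible to reals. The differences of two analytic sets fall into the same five types if, and only if, every real has a sharp. We deduce the corresponding classifications of local bases in the groups $\C(X,\bbR)$ with the compact-open topology.
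\end{abstract}

\maketitle

\section{Introduction and related work}

A family of compact subsets of a topological space $X$ is \emph{cofinal} if each compact subset of $X$ is contained in one of its members. Let $\K(X)$ be the family of all compact subsets of $X$, ordered by inclusion. Its cofinal structure governs the local bases of the group $\C(X,\bbR)$ of continuous real-valued functions, with the compact-open topology. We find the exact hypotheses under which the known classification of these structures extends to analytic spaces, and to Boolean combinations of analytic sets. The first extension is equiconsistent with an inaccessible cardinal. The second is equivalent to analytic determinacy.

For directed sets $P$ and $Q$, write $Q\leT P$ if some map from $P$ to $Q$ sends cofinal sets to cofinal sets, and write $P\approx Q$ if $P\leT Q\leT P$. When $Q=\K(Y)$, the relation $Q\leT P$ holds exactly when there is a monotone map from $P$ to $Q$ with cofinal image~\cite{GM1}. Thus, for families of compact sets, the Tukey equivalence $\approx$ is the cofinal equivalence of~\cite{EFHST}. The \emph{type} of a space $X$ is the equivalence class of $\K(X)$.

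Eshed, Ferrer, Hern\'andez, Szewczak, and Tsaban~\cite{EFHST} classified the types of all complete metric spaces. No such list is possible for incomplete spaces: Gartside and Mamatelashvili~\cite{GM1} constructed $2^{\mathfrak c}$ separable metric spaces of pairwise incomparable types. This leads to the problem of classifying the \emph{definable} spaces. From now on, the spaces $X$ and $Y$ are separable and metrizable.

\begin{thm}[{Christensen~\cite[Theorem~3.3]{Chr}, Fremlin~\cite[Theorem~15]{Fre}}]\label{thm:Fremlin}
\mbox{}
\begin{enumerate}
\item A space $X$ is Polish if and only if $\K(X)\leT\NN$. In this case, the type of $X$ is $1$ if $X$ is compact, $\bbN$ if $X$ is locally compact and not compact, and $\NN$ otherwise.
\item If $X$ is coanalytic and not Polish, then $\K(X)\approx\K(\bbQ)$.
\end{enumerate}
\end{thm}

Fix a complete analytic subset $\bbA$ of the Cantor space $\Cantor$. By \emph{the five types} we mean
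\[
1\ltT\bbN\ltT\NN\ltT\K(\bbQ)\ltT\K(\bbA).
\]
Fremlin~\cite{Fre} showed that an analytic space can lie strictly above $\bbQ$ and that, assuming projective determinacy, every non-Borel analytic space does. In fact, under analytic determinacy, Wadge's Lemma shows that all non-Borel analytic spaces have type $\K(\bbA)$. Some hypothesis is necessary. Consistently, there is an analytic space whose type is incomparable with $\K(\bbQ)$~\cite{GM2}. Gartside, Medini, and Zdomskyy found, consistently, non-Borel analytic spaces whose types are strictly below, and equal to, $\K(\bbQ)$; see the introduction of~\cite{GM2}.

The argument by Wadge's Lemma cannot be carried out under a weaker hypothesis. Harrington~\cite{Har} proved that if all non-Borel analytic sets are complete, then every real $a$ has a sharp $a^\#$; and, by theorems of Martin and Harrington, the latter assertion is equivalent to analytic determinacy. Nevertheless, the classification needs much less. The cardinal number $\omega_1$ is \emph{inaccessible to reals} if $\omega_1^{L[a]}<\omega_1$ for every real $a$.

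\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item Every analytic space has one of the five types if, and only if, $\omega_1$ is inaccessible to reals.
\item Every difference of two analytic sets has one of the five types if, and only if, every real has a sharp.
\end{enumerate}
\end{thm}

In the first case, the classification extends to unions of an analytic set and a coanalytic set. In the second case, it extends to all finite Boolean combinations of analytic sets. In both cases, the spaces of type $\K(\bbA)$ are those that are not coanalytic. Thus, the need for sharps begins exactly at the differences of analytic sets: their complements are classified without sharps. In the Levy collapse of an inaccessible cardinal to $\omega_1$ over $L$, analytic spaces have five types, while differences of analytic sets have infinitely many.

The new implications are the ``if'' part of~(1) and the ``only if'' part of~(2). The first follows from a dichotomy of Hurewicz type (Theorem~\ref{thm:dich}). The second follows from a solution of a version of Post's problem that allows arbitrary real parameters (Theorem~\ref{thm:many}). The other two implications combine known results, which are cited where they are used.

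\section{Analytic spaces}

\subsection{Preparations}

We use standard facts from descriptive set theory~\cite{Kec}, and on forcing and constructibility~\cite{Jech,Kan}. The set $\bbN$ contains $0$, and a \emph{real} is an element of $\Cantor$. A space belongs to a descriptive class if it is homeomorphic to a subset, in that class, of a compact metric space.

Let $X$ be a subset of a nonempty compact metric space $Z$. Take a continuous surjection $h\colon\Cantor\to Z$, and let $X':=h^{-1}[X]$. Images and preimages witness that $\K(X')\approx\K(X)$. The set $X'$ belongs to each of our descriptive classes that contains $X$, and it is coanalytic only if $X$ is. It therefore suffices to consider subsets of $\Cantor$.

With the Vietoris topology, $\K(\Cantor)$ is a zero-dimensional compact metrizable space, and $\K(X)$ is a subspace of it. The union of a compact family of compact sets is compact. The following lemma is a form of a known closed graph argument~\cite{Fre,GM1,FG}.

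\begin{lem}\label{lem:closed}
Let $X,Y\sub\Cantor$. Then $\K(Y)\leT\K(X)$ if and only if there is a closed set $R\sub\K(\Cantor)\x\K(\Cantor)$ such that
\begin{equation}\label{eq:R}
\K(Y)=\sset{J}{(K,J)\in R\text{ for some }K\in\K(X)}.
\end{equation}
\end{lem}

\begin{proof}
Given the set $R$, for $K\in\K(X)$ let $\psi(K)$ be the union of all sets $J$ such that $(K',J)\in R$ for some $K'\sub K$. These sets $J$ form a compact subfamily of $\K(Y)$. Thus, $\psi(K)\in\K(Y)$. The map $\psi$ is monotone, and its image is cofinal.

Conversely, let $\psi\colon\K(X)\to\K(Y)$ be monotone with cofinal image. Let $R$ be the closure of the set of pairs $(K,J)$ with $K\in\K(X)$ and $J\sub\psi(K)$. The inclusion $\sub$ in~\eqref{eq:R} is clear. Assume that $K\in\K(X)$ and $(K,J)=\lim_n(K_n,J_n)$, where $K_n\in\K(X)$ and $J_n\sub\psi(K_n)$. The set $K':=K\cup\bigcup_nK_n$ is a compact subset of $X$. All sets $J_n$ are contained in $\psi(K')$, and thus $J\sub\psi(K')\sub Y$.
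\end{proof}

A set is \emph{$\bP^1_2$-hard} if every $\bP^1_2$ subset of $\Cantor$ is a continuous preimage of it. It is \emph{$\bP^1_2$-complete} if, in addition, it is $\bP^1_2$.

\begin{lem}\label{lem:hard}
Let $X\sub\Cantor$.
\begin{enumerate}
\item If $\bbA$ is a continuous preimage of $X$, then $\K(X)$ is $\bP^1_2$-hard.
\item If $X$ is $\bP^1_2$ and $\K(X)$ is $\bP^1_2$-hard, then $\K(X)$ is $\bP^1_2$-complete and $\K(X)\approx\K(\bbA)$.
\item $\K(\bbQ)\ltT\K(\bbA)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P\sub\Cantor$ be a $\bP^1_2$ set. There is an analytic set $E\sub\Cantor\x\Cantor$ such that $P=\sset{z}{\{z\}\x\Cantor\sub E}$, and a continuous map $h$ with $E=h^{-1}[X]$. The map $z\mapsto h[\{z\}\x\Cantor]$ is continuous, and the preimage of $\K(X)$ is $P$.

(2) If a set $Y$ is $\bP^1_n$, then so is $\K(Y)$. Thus, for each $\bP^1_2$ set $Y$, there is a continuous self-map $h$ of $\K(\Cantor)$ with $\K(Y)=h^{-1}[\K(X)]$. Lemma~\ref{lem:closed}, applied to the set of pairs $(h(J),J)$, gives $\K(Y)\leT\K(X)$. In particular, $\K(\bbA)\leT\K(X)$. By~(1), the same argument applies with $\bbA$ in place of $X$, and gives $\K(X)\leT\K(\bbA)$.

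(3) View $\bbQ$ as a subset of $\Cantor$. We have just seen that $\K(\bbQ)\leT\K(\bbA)$. The set $\K(\bbQ)$ is coanalytic. If $\K(\bbA)\leT\K(\bbQ)$, then by Lemma~\ref{lem:closed} the set $\K(\bbA)$ is $\bS^1_2$, contradicting~(1).
\end{proof}

For each coanalytic subset $W$ of a zero-dimensional Polish space, there is a continuous map into the space of linear orders of $\bbN$ whose value is a wellorder exactly at the points of $W$. The wellorders of a given countable type form a Borel set. By the Boundedness Theorem, the order types of the members of an analytic set of wellorders are bounded below $\omega_1$.

If $\omega_1$ is inaccessible to reals, then it is an inaccessible cardinal in each model $L[a]$. In this case, for each countable ordinal number $\gamma$, every condition of the collapsing forcing $\Coll(\omega,\gamma)$ belongs to an $L[a]$-generic filter. The symbol $\omega_1$ always denotes the true $\omega_1$.

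\subsection{A dichotomy for pairs of sets}

\begin{thm}\label{thm:dich}
Assume that $\omega_1$ is inaccessible to reals. Let $A$ and $B$ be disjoint subsets of $\Cantor$, where $A$ is analytic and $B$ is $\bS^1_2$. Then one of the following assertions holds.
\begin{enumerate}
\item Some Borel set contains $A$ and is disjoint from $B$.
\item For each $\bP^1_2$ set $P\sub\Cantor$, there is a continuous map $z\mapsto K_z$ from $\Cantor$ to $\K(\Cantor)$ such that $K_z\sub A$ for all $z\in P$, and $K_z\cap B\neq\emptyset$ for all $z\notin P$.
\end{enumerate}
\end{thm}

Analytic sets $K_z$ with the two properties in~(2) are easy to define by comparing ranks. The difficulty is to make them compact. For this purpose, we build a single scheme that reads two sequences of natural numbers off a point, and show that all the witnesses we need can be carried by points of $B$. The scheme is shaped like the one in the proof of Hurewicz's Theorem~\cite[Section~21.F]{Kec}. Discarding the countably many closed sets coded in $L[a]$ is a classical device; see Kechris~\cite{Kec77}.

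For the rest of this subsection, assume the hypotheses of Theorem~\ref{thm:dich}, and that assertion~(1) fails. Fix a continuous map $c\mapsto{\prec_c}$ from $\Cantor$ to the linear orders of $\bbN$ such that
\[
c\notin A\iff {\prec_c}\text{ is a wellorder}.
\]
Let $a$ be a real coding this map and a $\bS^1_2$ definition of $B$, and let $M:=L[a]$. By Shoenfield's Theorem, there is a tree $T\in M$ on $2\x\omega_1$ such that $B$ is the projection of its set of branches $[T]$. A closed subset of $\Cantor$ is \emph{coded in $M$} if the tree of finite initial segments of its points belongs to $M$. We identify such a set with its tree. There are only countably many of these sets.

\begin{defn}
Let $\gamma<\omega_1$. A \emph{$\gamma$-witness} is a triple $(c,w,\pi)$ such that $(c,w)\in[T]$ and $\pi$ is an isomorphism from $\gamma$ onto $(\bbN,\prec_c)$. Let $\bbP_\gamma$ be the set of all triples
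\[
p=(c_p,w_p,\pi_p)=(c\rest n,\ w\rest n,\ \pi\rest d),
\]
where $(c,w,\pi)$ is a $\gamma$-witness, $n\in\bbN$, and $d$ is a finite subset of $\gamma$. For $p\in\bbP_\gamma$, let $F^\gamma_p$ be the closure of the set of first coordinates of the $\gamma$-witnesses extending $p$. We denote the empty triple by $\emptyset$.
\end{defn}

\begin{lem}\label{lem:cond}
\mbox{}
\begin{enumerate}
\item For each $\gamma<\omega_1$, the set $\bbP_\gamma$ and the map $p\mapsto F^\gamma_p$ belong to $M$.
\item There are an unbounded set $\Gamma\sub\omega_1$ and a point $x_*\in A$ such that, for each $\gamma\in\Gamma$, the set $\bbP_\gamma$ is nonempty, $x_*\in F^\gamma_\emptyset$, and $F^\gamma_p\cap A\neq\emptyset$ for all $p\in\bbP_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g\sub\Coll(\omega,\gamma)$ be $M$-generic, and let $p$ be a triple of finite functions. Using an enumeration of $\gamma$ in $M[g]$, code both $\pi$ and $\pi^{-1}$ by sequences. The requirements on a $\gamma$-witness extending $p$ are then closed, so these witnesses correspond to the branches of a tree in $M[g]$. By the absoluteness of wellfoundedness, $p\in\bbP_\gamma$ if and only if $M[g]$ contains a $\gamma$-witness extending $p$. This holds for all generic filters $g$, and every condition belongs to one. Thus, $p\in\bbP_\gamma$ if and only if the existence of such a witness is forced over $M$. It follows that $\bbP_\gamma\in M$. The tree of the set $F^\gamma_p$ consists of the initial segments of the sequences $c_q$, for $q\in\bbP_\gamma$ extending $p$. It is therefore defined in $M$, uniformly in $p$.

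(2) Each point of $B$ is the first coordinate of a $\gamma$-witness, for some $\gamma$. If $\bbP_\gamma$ were empty for all $\gamma>\gamma_0$, then the Borel set
\[
\sset{c}{{\prec_c}\text{ is a wellorder of type at most }\gamma_0}
\]
would contain $B$ and be disjoint from $A$. Its complement would satisfy assertion~(1) of Theorem~\ref{thm:dich}. Thus, $\bbP_\gamma$ is nonempty for unboundedly many $\gamma<\omega_1$.

Let $H$ be the union of all closed sets that are coded in $M$ and disjoint from $A$. The set $H$ is $\sigma$-compact. By the Boundedness Theorem, the types of the wellorders $\prec_c$, for $c\in H$, are bounded by some $\gamma_1<\omega_1$. Let $\gamma>\gamma_1$ and $p\in\bbP_\gamma$. The set $F^\gamma_p$ is coded in $M$, and contains a point outside $H$. Hence, it intersects $A$.

Finally, there are only countably many possible sets $F^\gamma_\emptyset$. Take an unbounded set $\Gamma$ of ordinal numbers $\gamma>\gamma_1$, with $\bbP_\gamma$ nonempty, for which this set is the same. Let $x_*$ be a point of $A$ in that set.
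\end{proof}

\begin{defn}
A \emph{menu} is a set $\cD\in M$ of triples $(F,i,j)$, where $F$ is a closed set coded in $M$ and $i,j\in\bbN$. A menu $\cD$ \emph{accumulates} at a point $x$ if, for each neighborhood $U$ of $x$, there is a triple $(F,i,j)\in\cD$ with $F\sub U$ and $F\cap A\neq\emptyset$.
\end{defn}

Since $\omega_1$ is inaccessible in $M$, there are only countably many menus. The menu of all triples with clopen $F$ accumulates at every point of $A$.

For a finite sequence $u$ of natural numbers, let $\|u\|:=\sum_{n<|u|}(u(n)+1)$. We define points $x_u\in A$ by induction on the length of $u$. Let $x_\emptyset:=x_*$. Given the point $x_u$, enumerate, possibly with repetitions, all menus that accumulate at $x_u$ as $\cD_{u,0},\cD_{u,1},\dotsc$. For each sequence $v=u^\frown k$, choose a triple
\[
(F_v,i_v,j_v)\in\cD_{u,k}
\]
such that $F_v$ intersects $A$, and all points of $F_v$ agree with $x_u$ in the first $\|v\|$ coordinates. Pick a point $x_v\in F_v\cap A$. By induction, we have
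\begin{equation}\label{eq:agree}
x_v\rest\|u^\frown k\|=x_u\rest\|u^\frown k\|\quad\text{whenever }v\supseteq u^\frown k.
\end{equation}
For $\xi\in\NN$, define $x_\xi\in\Cantor$ and $y_\xi,e_\xi\in\NN$ by
\[
x_\xi:=\lim_n x_{\xi\rest n},\qquad y_\xi(n):=i_{\xi\rest(n+1)},\qquad e_\xi(n):=j_{\xi\rest(n+1)}.
\]
By~\eqref{eq:agree}, the limit exists. All three objects depend continuously on $\xi$.

\begin{lem}\label{lem:compact}
For each nonempty tree $S$ on $\bbN$, the set
\[
E_S:=\sset{x_u}{u\in S}\cup\sset{x_\xi}{\xi\in[S]}
\]
is compact. The map $S\mapsto E_S$ is continuous.
\end{lem}

\begin{proof}
Every sequence in $S$ has a subsequence $v_0,v_1,\dotsc$ of one of the following kinds:
\begin{itemize}
\item it has a constant value $u$;
\item there is $u\in S$ such that $v_m\supseteq u^\frown k_m$ for all $m$, where $k_m\to\infty$;
\item there is $\xi\in[S]$ such that $v_m\supseteq\xi\rest m$ for all $m$.
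\end{itemize}
By~\eqref{eq:agree}, the points $x_{v_m}$ converge to $x_u$ in the first two cases, and to $x_\xi$ in the third. Thus, $E_S$ is the closure of the set $\sset{x_u}{u\in S}$.

Fix $n\in\bbN$. Let $v\in S$, and let $u$ be the longest initial segment of $v$ with $\|u\|\le n$. By~\eqref{eq:agree}, we have $x_v\rest n=x_u\rest n$. Hence, the set $\sset{x\rest n}{x\in E_S}$ depends only on the intersection of $S$ with the finite set $\sset{u}{\|u\|\le n}$. This proves continuity.
\end{proof}

The scheme was fixed once and for all. The next lemma shows that it nevertheless accommodates wellorders of every countable length.

\begin{lem}\label{lem:signal}
Let $y\in\NN$, and let $\lhd$ be a wellorder of $\bbN$. There is $\xi\in\NN$ such that $x_\xi\in B$, $y_\xi=y$, and $e_\xi$ is an order embedding of $(\bbN,\lhd)$ into $(\bbN,\prec_{x_\xi})$.
\end{lem}

\begin{proof}
Take $\gamma\in\Gamma$ large enough for an order embedding $\rho\colon(\bbN,\lhd)\to\gamma$ to exist. We define increasing sequences of triples $p_n\in\bbP_\gamma$ and of nodes $u_n\in\bbN^n$, such that
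\[
x_{u_n}\in F^\gamma_{p_n}\quad\text{for all }n.
\]
Let $p_0$ and $u_0$ be empty. Given $p_n$ and $u_n$, let $\cD$ be the set of all triples
\[
\bigl(F^\gamma_q,\ y(n),\ \pi_q(\rho(n))\bigr),
\]
where $q\in\bbP_\gamma$ extends $p_n$, $|c_q|>n$, and $\rho(n)\in\dom\pi_q$. This definition uses only the \emph{values} $y(n)$ and $\rho(n)$, and not the functions $y$ and $\rho$. By Lemma~\ref{lem:cond}(1), we have $\cD\in M$, and thus $\cD$ is a menu.

The menu $\cD$ accumulates at $x_{u_n}$: Let $U$ be a clopen neighborhood of this point. Since $x_{u_n}\in F^\gamma_{p_n}$, there is a $\gamma$-witness $(c,w,\pi)$ extending $p_n$, with $c\in U$. A sufficiently large finite part $q$ of this witness is as in the definition of $\cD$, and satisfies $F^\gamma_q\sub U$. By Lemma~\ref{lem:cond}(2), the set $F^\gamma_q$ intersects $A$.

Thus, $\cD=\cD_{u_n,k}$ for some $k$. Let $u_{n+1}:=u_n{}^\frown k$. The triple chosen at the node $u_{n+1}$ arises from some $q$ as above; let $p_{n+1}:=q$. Then
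\[
x_{u_{n+1}}\in F^\gamma_{p_{n+1}},\qquad i_{u_{n+1}}=y(n),\qquad j_{u_{n+1}}=\pi_{p_{n+1}}(\rho(n)).
\]
This completes the construction.

Let $\xi:=\bigcup_nu_n$, $c:=\bigcup_nc_{p_n}$, and $w:=\bigcup_nw_{p_n}$. Then $y_\xi=y$. Since $(c,w)\in[T]$, we have $c\in B$. The point $x_{u_n}$ extends $c_{p_n}$ for each $n$, and thus $x_\xi=c$. The closed sets $F^\gamma_{p_n}$ decrease, so $c$ belongs to all of them.

Assume that $m\lhd n$, and take $l>m,n$. For each $\gamma$-witness $(c',w',\pi')$ extending $p_l$, we have
\[
e_\xi(m)=\pi'(\rho(m))\prec_{c'}\pi'(\rho(n))=e_\xi(n).
\]
The condition $e_\xi(m)\prec_{c'}e_\xi(n)$ is closed in $c'$. It therefore holds throughout $F^\gamma_{p_l}$, and in particular at the point $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Let $P\sub\Cantor$ be a $\bP^1_2$ set. There is a continuous map $(z,y)\mapsto{\lhd_{z,y}}$, from $\Cantor\x\NN$ to the linear orders of $\bbN$, such that
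\[
z\notin P\iff{\lhd_{z,y}}\text{ is a wellorder for some }y\in\NN.
\]
Let $Z$ be the set of pairs $(z,\xi)\in\Cantor\x\NN$ such that $e_\xi$ is an order embedding of $(\bbN,\lhd_{z,y_\xi})$ into $(\bbN,\prec_{x_\xi})$. The set $Z$ is closed. Let $S(z)$ be the tree consisting of the empty sequence and all sequences $u$ such that $(z\rest|u|,u)$ extends to an element of $Z$. The map $z\mapsto S(z)$ is continuous, and $[S(z)]=\sset{\xi}{(z,\xi)\in Z}$. Let $K_z:=E_{S(z)}$. By Lemma~\ref{lem:compact}, the map $z\mapsto K_z$ is continuous.

Assume that $z\in P$. All points $x_u$ belong to $A$. For $\xi\in[S(z)]$, the order $\lhd_{z,y_\xi}$ is illfounded and embeds into $\prec_{x_\xi}$, so $x_\xi\in A$. Thus, $K_z\sub A$.

Assume that $z\notin P$, and take $y$ such that $\lhd_{z,y}$ is a wellorder. Apply Lemma~\ref{lem:signal} to $y$ and $\lhd_{z,y}$. The resulting sequence $\xi$ belongs to $[S(z)]$, and $x_\xi\in K_z\cap B$.
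\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:analytic}
The following assertions are equivalent.
\begin{enumerate}
\item The cardinal number $\omega_1$ is inaccessible to reals.
\item If a set $X\sub\Cantor$ is the union of an analytic set and a coanalytic set, and is not coanalytic, then $\K(X)$ is $\bP^1_2$-complete.
\item Every non-Borel analytic space has type $\K(\bbA)$.
\item Every analytic space has one of the five types.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Let $X=A\cup W$, with $A$ analytic and $W$ coanalytic. The set $B:=\Cantor\sm X$ is $\bS^1_2$. If a Borel set $E$ satisfies $A\sub E\sub X$, then the set $X=E\cup W$ is coanalytic, a contradiction. By Theorem~\ref{thm:dich}, the set $\K(X)$ is $\bP^1_2$-hard. Apply Lemma~\ref{lem:hard}(2).

$(2)\Rightarrow(3)$: A non-Borel analytic set is not coanalytic. Apply Lemma~\ref{lem:hard}(2).

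$(3)\Rightarrow(4)$: Apply Theorem~\ref{thm:Fremlin} to the Borel spaces.

$(4)\Rightarrow(1)$: Assume that $\omega_1^{L[a]}=\omega_1$ for some real $a$. We use three known results.
\begin{itemize}
\item Under this assumption, there is a coanalytic set $Y\sub[0,1]$ that has Menger's covering property and is not $\sigma$-compact (Tall, Todorcevic, and Tokg\"oz~\cite{TTT}).
\item If $X$ has a Menger complement in a compact metric space, then the space $\K(X)$ is hereditarily Baire (Gartside, Medini, and Zdomskyy; see~\cite[Corollary~1.2]{Kru}).
\item If $\K(\bbQ)\leT\K(X)$, then the space $\K(X)$ is not hereditarily Baire (\cite{GM2}; see also~\cite[Section~3.1]{FG}, applied to the space $\K(X)$).
\end{itemize}
The space $X:=[0,1]\sm Y$ is analytic and not Polish. By Theorem~\ref{thm:Fremlin}(1), it has none of the first three types. Since $\K(\bbQ)\not\leT\K(X)$, it has none of the last two.
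\end{proof}

\section{Differences of analytic sets}

\begin{thm}\label{thm:diff}
The following assertions are equivalent.
\begin{enumerate}
\item Every real has a sharp.
\item Every finite Boolean combination of analytic sets that is not coanalytic has type $\K(\bbA)$.
\item Every difference of two analytic sets has one of the five types.
\end{enumerate}
\end{thm}

The main part of the proof is the following result.

\begin{thm}\label{thm:many}
Assume that $\omega_1$ is inaccessible to reals, and that some real has no sharp. Then there are spaces $X_0,X_1,\dotsc$, each a difference of two analytic sets, such that for each $m$, the relation $\K(X_m)\leT\K(X_n)$ holds for only finitely many $n$. In particular, these spaces have infinitely many types.
\end{thm}

Until the end of the proof of Theorem~\ref{thm:many}, assume that $\omega_1$ is inaccessible to reals, and fix a real $a$ such that $a^\#$ does not exist.

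The space $X_n$ will record a certain set of ordinal numbers that are not cardinals in $L[a]$. A countable model may mistake some of them for cardinals. We arrange that each model makes such a mistake for only finitely many indices $n$, while suitable models make one for a prescribed index $m$. We borrow three ideas: Friedman's iteration of order types along a square sequence~\cite{Fri}, Dekker's true stages of an enumeration~\cite{Dek}, and the use of Skolem hulls in Silver's argument for $0^\#$ (see~\cite{Har}).

\subsection{Depth}

We need two theorems of Jensen, relativized to the real $a$.

The first is the Covering Theorem~\cite[Chapter~18]{Jech}. Let $b$ be a real with $a\in L[b]$. The sharp $a^\#$ does not exist in $L[b]$. Thus, in $L[b]$, every uncountable set of ordinal numbers is contained in a set of the same cardinality that belongs to $L[a]$. This has the following standard consequences, where cardinals and cofinalities are those of $L[b]$.
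\begin{enumerate}
\item[(C1)] If $\mu$ is an uncountable regular cardinal, and an ordinal number $\beta\ge\mu^+$ has cofinality $\mu$, then $\beta$ is singular in $L[a]$.
\item[(C2)] If $\kappa$ is a singular cardinal, then $(\kappa^+)^{L[a]}=\kappa^+$.
\end{enumerate}

The second is global square~\cite[Chapter~VI]{Dev},~\cite{FK}. In $L[a]$, there is a sequence of sets $C_\alpha$, indexed by the singular limit ordinals $\alpha$ of $L[a]$, with the following properties.
\begin{enumerate}
\item[(S1)] The set $C_\alpha$ is closed and unbounded in $\alpha$, and $\otp(C_\alpha)<\alpha$.
\item[(S2)] If $\beta<\alpha$ is a limit point of $C_\alpha$, then $\beta$ is singular in $L[a]$ and $C_\beta=C_\alpha\cap\beta$.
\end{enumerate}
Each set $C_\alpha$ is constructed, uniformly, from the first level of $L[a]$ over which $\alpha$ is singular. Let $f(\alpha):=\otp(C_\alpha)$. There is thus a formula $\varphi$, with the parameter $a$, that defines $f\rest\lambda$ over $L_\lambda[a]$ for every uncountable cardinal $\lambda$ of $L[a]$.

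The \emph{depth} of an ordinal number $\alpha$ is the largest $m\in\bbN$ such that the iterate $f^m(\alpha)$ is defined. For $m\in\bbN$, let $\tau_m$ be the following sentence:
\begin{quote}
The formula $\varphi$ defines a partial function, there is a largest cardinal $\kappa$, and there are ordinals $\kappa=\alpha_0>\alpha_1>\dots>\alpha_m$ such that $\varphi(\alpha_i,\alpha_{i+1})$ holds for all $i<m$.
\end{quote}
Since the ordinal numbers are wellfounded, each structure $L_\gamma[a]$ satisfies only finitely many of the sentences $\tau_m$. The proof of the next lemma is essentially Friedman's~\cite{Fri}.

\begin{lem}\label{lem:depth}
Let $b$ be a real with $a\in L[b]$, and let $m\in\bbN$. There are an infinite cardinal $\kappa$ of $L[b]$ and an ordinal number $\lambda<\omega_1$ such that
\[
\lambda=(\kappa^+)^{L[a]}=(\kappa^+)^{L[b]}\quad\text{and}\quad L_\lambda[a]\models\tau_m.
\]
\end{lem}

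\begin{proof}
Work in $L[b]$, and let $\mu_n:=\aleph_{2n+1}$. We show, by induction on $n$, that each closed unbounded subset $E$ of an ordinal number of cofinality at least $\mu_n$ has an element of depth at least $n$. This is trivial for $n=0$.

Let $E$ be closed and unbounded in an ordinal number of cofinality at least $\mu_{n+1}=\mu_n^{++}$. Let $\beta$ be the element of $E$ whose index, in the increasing enumeration, is the ordinal sum $\mu_n^++\mu_n$. Then $\beta$ is a limit point of $E$, it has cofinality $\mu_n$, and $\beta\ge\mu_n^+$. By~(C1), the set $C_\beta$ is defined. The set $E'$ of limit points of $C_\beta$ in $E\cap\beta$ is closed and unbounded in $\beta$. By~(S2), we have $f(\beta')=\otp(C_\beta\cap\beta')$ for all $\beta'\in E'$. Thus, the set $f[E']$ is closed and unbounded in the ordinal number $f(\beta)$, whose cofinality is $\mu_n$. By the induction hypothesis, there is $\beta'\in E'$ such that $f(\beta')$ has depth at least $n$. Then $\beta'$ has depth at least $n+1$.

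The limit cardinals strictly between $\mu_m$ and $\aleph_{\mu_m}$ are singular, and form a closed unbounded subset of $\aleph_{\mu_m}$. Let $\kappa$ be one of them with depth at least $m$, and let $\lambda:=\kappa^+$. By~(C2), we have $\lambda=(\kappa^+)^{L[a]}$. The largest cardinal of $L_\lambda[a]$ is $\kappa$, and thus $L_\lambda[a]\models\tau_m$. Since the true $\omega_1$ is inaccessible in $L[b]$, it is greater than $\lambda$.
\end{proof}

\subsection{The spaces}

Let $\gamma<\omega_1$ be an infinite ordinal number that is not a cardinal in $L[a]$. Its \emph{stage} $s(\gamma)$ is the least $\beta$ such that $L_\beta[a]$ contains a function from a smaller ordinal number onto $\gamma$. We have
\[
\gamma\le s(\gamma)<(\gamma^+)^{L[a]}<\omega_1.
\]
Let $D$ be the set of all $\gamma\in\dom s$ for which there is no $\gamma'<\gamma$ in $\dom s$ with $\gamma\le s(\gamma')\le s(\gamma)$. For $n\in\bbN$, define a partial function on $\omega_1$ by
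\[
\sigma_n:=\sset{(\gamma,s(\gamma))}{\gamma\in D\text{ and }L_\gamma[a]\models\tau_n}.
\]
Whether a pair $(\gamma,\beta)$ belongs to $\sigma_n$ can be read from the sequence $\langle L_\alpha[a]:\alpha\le\beta\rangle$. Hence, a single $\Sigma_1$ formula, with the parameters $a$ and $n$, defines $\sigma_n\cap N$ over every admissible set $N$ of height at most $\omega_1$ that contains $a$ and $\omega$.

\begin{lem}\label{lem:errors}
Let $\theta<\omega_1$. For all but finitely many $n$, there is no pair $(\gamma,\beta)\in\sigma_n$ with $\gamma<\theta\le\beta$.
\end{lem}

\begin{proof}
Let $E:=\sset{\gamma\in D}{\gamma<\theta\le s(\gamma)}$. If $\gamma'<\gamma$ are elements of $E$, then $\gamma<\theta\le s(\gamma')$. Since $\gamma\in D$, it follows that $s(\gamma')>s(\gamma)$. Thus, the function $s$ is strictly decreasing on $E$, and the set $E$ is finite. Each element of $E$ belongs to the domains of only finitely many functions $\sigma_n$.
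\end{proof}

Identify reals with binary relations on $\bbN$. Let $\WO$ be the set of wellorders of $\bbN$, and for $w\in\WO$ let $|w|$ be the order type of $w$. Define
\begin{align*}
Z_n&:=\sset{(w,v)\in\WO\x\WO}{(|w|,|v|)\in\sigma_n},\\
X_n&:=(\WO\x\Cantor)\sm Z_n.
\end{align*}
We regard $\Cantor\x\Cantor$ as a copy of the Cantor space. For $w\in\WO$, we have
\begin{equation}\label{eq:fibre}
\{w\}\x\Cantor\sub X_n\iff|w|\notin\dom\sigma_n.
\end{equation}

\begin{lem}\label{lem:difference}
Each set $X_n$ is a difference of two analytic sets.
\end{lem}

\begin{proof}
A pair $(w,v)$ belongs to $Z_n$ if and only if the least admissible set containing $a$, $w$, $v$, and $\omega$ satisfies the following $\Sigma_1$ statement: $w$ and $v$ are isomorphic to ordinals $\gamma$ and $\beta$ with $(\gamma,\beta)\in\sigma_n$. By the Spector--Gandy Theorem, the set $Z_n$ is coanalytic. Thus, $X_n$ is a difference of two coanalytic sets. Taking complements of both sets and reversing their order, it is a difference of two analytic sets.
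\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Fix $m$, and suppose that the set
\[
I:=\sset{n}{\K(X_m)\leT\K(X_n)}
\]
is infinite. For each $n\in I$, Lemma~\ref{lem:closed} provides a closed set $R_n$ such that
\begin{equation}\label{eq:Rn}
\K(X_m)=\sset{J}{(K,J)\in R_n\text{ for some }K\in\K(X_n)}.
\end{equation}
Let $b$ be a real coding $a$, the set $I$, and all sets $R_n$. Take $\kappa$ and $\lambda$ as in Lemma~\ref{lem:depth}, for these $b$ and $m$.

Let $\gamma$ and $\delta$ be countably infinite ordinal numbers, and let $\sigma$ be a countable set of pairs of such ordinal numbers. For $n\in I$, let $\Psi_n(\gamma,\delta,\sigma)$ be the following statement.
\begin{quote}
There are $w\in\WO$ with $|w|=\gamma$, and a compact set $K$ with $(K,\{w\}\x\Cantor)\in R_n$, such that for each $(w',v)\in K$:
\begin{itemize}
\item $w'\in\WO$ and $|w'|<\delta$;
\item if $v\in\WO$, then $(|w'|,|v|)\notin\sigma$.
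\end{itemize}
\end{quote}
Being isomorphic to a given order is an analytic condition, and being a wellorder shorter than a given wellorder is a coanalytic condition. Thus, this statement is $\Sigma^1_2$ in $b$ and any codes for $\gamma$, $\delta$, and $\sigma$. When $\sigma=\sigma_n\rest\delta$, the requirement on $K$ says exactly that $K\sub X_n$, and that all first coordinates of points of $K$ have types less than $\delta$.

\emph{Step 1: The statement holds at $\lambda$.}
Take $w\in\WO$ with $|w|=\lambda$. Since $\lambda$ is a cardinal in $L[a]$, by~\eqref{eq:fibre} we have $\{w\}\x\Cantor\sub X_m$. By~\eqref{eq:Rn}, for each $n\in I$ there is a set $K_n\in\K(X_n)$ with $(K_n,\{w\}\x\Cantor)\in R_n$. The first coordinates of the points of $\bigcup_nK_n$ form a $\sigma$-compact subset of $\WO$. By the Boundedness Theorem, there is a countably infinite ordinal number $\delta$ such that $\Psi_n(\lambda,\delta,\sigma_n\rest\delta)$ holds for all $n\in I$.

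Take $\eta<\omega_1$ greater than $\lambda$, $\delta$, and all values of $s\rest\delta$. The set $H:=L_{\omega_1}[b]$ is a model of ZFC. It contains the functions $\sigma_n\rest\delta$, which are definable in it from $a$, $n$, and $\delta$. For each $H$-generic filter $g\sub\Coll(\omega,\eta)$, the models $H[g]$ and $L[b][g]$ have the same reals. By Shoenfield's Absoluteness Theorem, the statement $\Psi_n(\lambda,\delta,\sigma_n\rest\delta)$ holds in $H[g]$. Since every condition belongs to such a filter, we have, for all $n\in I$,
\begin{equation}\label{eq:forced}
H\models\text{``}\Coll(\omega,\eta)\text{ forces }\Psi_n(\lambda,\delta,\sigma_n\rest\delta)\text{''}.
\end{equation}

\emph{Step 2: Passing to a hull.}
Working in $L[b]$, take an elementary submodel $N$ of $H$, of cardinality $\kappa$, with $\kappa\cup\{\kappa,\lambda,\delta,\eta,b\}\sub N$. Let $\bar N$ be its transitive collapse, and $\theta$ be the height of $\bar N$. Let $\bar\lambda$, $\bar\delta$, and $\bar\eta$ be the images of $\lambda$, $\delta$, and $\eta$. The model $\bar N$ is countable in the universe, and the collapse fixes $a$ and $b$. Since $\lambda=(\kappa^+)^{L[b]}$, we have $\bar\lambda=N\cap\lambda$ and $\kappa<\bar\lambda<\lambda$.

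We claim that $\bar\lambda\in\dom\sigma_m$. Since $\lambda=(\kappa^+)^{L[a]}$, the ordinal number $\bar\lambda$ is not a cardinal in $L[a]$. Let $\gamma'<\bar\lambda$ be in $\dom s$. Then $s(\gamma')<\lambda$, and $s(\gamma')$ is definable in $H$ from $\gamma',a\in N$. Thus, $s(\gamma')\in N\cap\lambda=\bar\lambda$. This shows that $\bar\lambda\in D$. Finally, the structure $L_{\bar\lambda}[a]$ is the image of $L_\lambda[a]$ under the collapse, and thus satisfies $\tau_m$. The claim is proved.

\emph{Step 3: The statement holds at $\bar\lambda$.}
By the absoluteness of its definition, the image of $\sigma_n\rest\delta$ under the collapse is
\[
\sset{(\gamma,\beta)\in\sigma_n}{\gamma<\bar\delta\text{ and }\beta<\theta}.
\]
The set $I$ is infinite, and $\bar\delta<\theta$. By Lemma~\ref{lem:errors}, we can fix $n\in I$ for which this image is equal to $\sigma_n\rest\bar\delta$. Let $g\sub\Coll(\omega,\bar\eta)$ be $\bar N$-generic. By~\eqref{eq:forced} and elementarity, the statement $\Psi_n(\bar\lambda,\bar\delta,\sigma_n\rest\bar\delta)$ holds in $\bar N[g]$. Since $\Sigma^1_2$ statements are upward absolute from transitive models of ZFC, it is true.

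Thus, there are $w\in\WO$ with $|w|=\bar\lambda$, and $K\in\K(X_n)$, such that $(K,\{w\}\x\Cantor)\in R_n$. By~\eqref{eq:Rn}, we have $\{w\}\x\Cantor\sub X_m$. By~\eqref{eq:fibre}, we have $\bar\lambda\notin\dom\sigma_m$, contradicting Step~2.

If the spaces $X_n$ had only finitely many types, then infinitely many of them would have the same type, which we have just excluded.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
$(1)\Rightarrow(2)$: By a theorem of Martin, if every real has a sharp, then all finite Boolean combinations of analytic sets are determined~\cite[Section~31]{Kan},~\cite{DuB}. Let $X\sub\Cantor$ be such a combination. The Wadge game for the sets $X$ and $\Cantor\sm\bbA$ is determined. Hence, either $X$ is a continuous preimage of $\Cantor\sm\bbA$, and is coanalytic, or $\bbA$ is a continuous preimage of $X$. The set $X$ is $\bP^1_2$. In the second case, apply Lemma~\ref{lem:hard}.

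$(2)\Rightarrow(3)$: Apply Theorem~\ref{thm:Fremlin} to the coanalytic spaces.

$(3)\Rightarrow(1)$: Every analytic set is a difference of two analytic sets. By Theorem~\ref{thm:analytic}, the cardinal number $\omega_1$ is inaccessible to reals. By Theorem~\ref{thm:many}, every real has a sharp.
\end{proof}

Theorems~\ref{thm:analytic} and~\ref{thm:diff} establish Theorem~\ref{thm:main}.

Under projective determinacy, the Wadge argument continues through all levels: for $n\ge1$, if a set $X$ is $\bP^1_{n+1}$ and not $\bP^1_n$, then $\K(X)$ is $\bP^1_{n+1}$-complete. Each level then contributes exactly one new type. We do not know whether the converse holds.

\begin{prob}
Assume that, for each $n\ge1$, all spaces that are $\bP^1_{n+1}$ and not $\bP^1_n$ have the same type. Does projective determinacy follow?
\end{prob}

\section{Local bases}

For a topological group $G$, let $\cN(G)$ be the family of neighborhoods of the identity element, ordered by reverse inclusion. Let $\C(X,G)$ be the group of continuous functions from $X$ to $G$, with the compact-open topology.

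\begin{thm}\label{thm:groups}
Let $G$ be a metrizable topological group containing an arc. Consider the assertion that $\cN(\C(X,G))$ is Tukey equivalent to one of the directed sets
\[
\bbN,\qquad\NN,\qquad\K(\bbQ),\qquad\K(\bbA).
\]
\begin{enumerate}
\item It holds for all nonempty analytic spaces $X$ if, and only if, $\omega_1$ is inaccessible to reals.
\item It holds for all nonempty differences $X$ of two analytic sets if, and only if, every real has a sharp.
\end{enumerate}
\end{thm}

\begin{proof}
For a nonempty Tychonoff space $X$ and a group $G$ containing an arc, the standard local base of $\C(X,G)$ is cofinally equivalent to $\K(X)\x\cN(G)$~\cite[Section~3]{EFHST}. Since $G$ is metrizable and nondiscrete, we have
\[
\cN(\C(X,G))\approx\K(X)\x\bbN.
\]
If $X$ is compact, this type is $\bbN$. Otherwise, $\bbN\leT\K(X)$, and this type is $\K(X)$. Apply Theorem~\ref{thm:main}.
\end{proof}

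\section{Cofinality}

Let $\cof(\K(X))$ be the least cardinality of a cofinal subfamily of $\K(X)$. For coanalytic spaces that are not locally compact, it is the dominating number $\mathfrak d$~\cite{Fre}. Van Douwen~\cite{vD} asked about its value for analytic spaces, and Becker~\cite{Bec} showed that the bound $\mathfrak d$ for all analytic spaces is independent of ZFC. When $\omega_1$ is inaccessible to reals, all non-Borel analytic spaces give the same value.

\begin{cor}
Assume that $\omega_1$ is inaccessible to reals. Let $X$ be a non-Borel analytic space, and $G$ be a metrizable topological group containing an arc. The following cardinal numbers are equal:
\begin{enumerate}
\item the cofinality $\cof(\K(X))$;
\item the character of the group $\C(X,G)$;
\item the least $\kappa$ such that every $\bP^1_2$ subset of $\Cantor$ is a union of at most $\kappa$ compact sets.
\end{enumerate}
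\end{cor}

\begin{proof}
The first two numbers are equal by the proof of Theorem~\ref{thm:groups}. Assume that $X\sub\Cantor$. If $\mathcal K$ is cofinal in $\K(X)$, then the compact spaces $\K(K)$, for $K\in\mathcal K$, cover the space $\K(X)$. Conversely, given a cover of $\K(X)$ by compact subfamilies, the unions of these subfamilies form a cofinal family. Thus, $\cof(\K(X))$ is the least number of compact sets whose union is $\K(X)$.

By Theorem~\ref{thm:analytic}, the set $\K(X)$ is $\bP^1_2$-complete. Since it is $\bP^1_2$, the first number is at most the third. Every $\bP^1_2$ subset of $\Cantor$ is the preimage of $\K(X)$ under a continuous map on $\Cantor$, and preimages of compact sets under such a map are compact. This gives the reverse inequality.
\end{proof}

\end{document}
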